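\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem*{physical}{Physical interpretation}

\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\widetilde A}
\newcommand{\tW}{\widetilde W}
\newcommand{\Cn}{\mathcal C_\nu}
\newcommand{\En}{\mathcal E_\nu}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Feynman checkers:\\ the continuum limit with a sharp error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the rate at which the lattice propagator of Feynman anticheckers, a quantum walk with antiparticles, approaches the Feynman propagator. The error is quadratic in the lattice step $\eps$, whereas the known bound is linear. We compute its leading term. A formula involving the lattice action has error of order $\eps^4$, and a formula involving Whittaker functions remains valid on the light cone. Together they describe the propagator on the whole lattice with error $O(\eps/(|x|+|t|))$ relative to the local amplitude, uniformly in the mass $m\le 1/\eps$.
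\end{abstract}

\tableofcontents

\section{Introduction}

We sharpen the main theorem of M.~Skopenkov and A.~Ustinov \cite[Theorem~2]{SU-24} on the continuum limit of \emph{Feynman anticheckers}. This lattice model of electrons and positrons on a line contains the one-dimensional quantum walk (see Definition~\ref{def-prop}). Their theorem says that off the light cone the normalized lattice propagator differs from the continuum one by
\[
O\Bigl(\frac{\eps}{d}\,(1+m^2s^2)\Bigr),
\qquad\text{where}\qquad
s:=\sqrt{|t^2-x^2|},\qquad d:=\bigl||x|-|t|\bigr|,
\]
$m$ is the mass, and $\eps$ is the lattice step. We show that for $8\eps^2(ms)^3\le d^2$ the difference is
\[
O\Bigl(\frac{\eps^2}{d^2}\,(1+ms)^{5/2}\Bigr),
\]
with an extra factor $e^{-ms}$ outside the cone, and we find its leading term (see Theorem~\ref{th-main}). The new bound is attained inside the cone, and it is at most a constant times the square of the old one (see Corollary~\ref{cor-sharp}).

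We deduce this from a closed formula of fourth-order accuracy (see Theorem~\ref{th-bessel}). Another formula covers a conical neighborhood of the light cone, the cone itself, and its whole exterior (see Theorem~\ref{th-whittaker}). All the constants are absolute. So the two formulae serve both the continuum limit and the large-time limit, as well as every regime in between (see Corollary~\ref{cor-whole}).

\subsection{Background}

R.~Feynman asked for the continuum limit of his checker model in \cite[Problem~2.6]{FH}. A rigorous answer with an error bound was given in \cite{SU-22}. In \cite{SU-24} the bound was improved and extended to the model with antiparticles. We know of no better pointwise bound for the propagator than the first-order one proved there. For sufficiently smooth initial data, convergence of quantum walks to solutions of the Dirac equation was studied in \cite{ANF,MS}; a point source is not of this kind.

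The large-time limit has a longer record; see \cite{CIR,ST} and \cite[Theorem~3]{SU-24}. The last of these is uniform in $m\eps\le 1$, but only away from the two peaks of the wave function and between them. Recently F.~Kuyanov, M.~Drmota, M.~Skopenkov, and A.~Ustinov \cite{KDSU}, extending a result by P.~Zakorko, covered the whole $xt$-plane by formulae with Airy and gamma functions. Their formulae are stated for a \emph{fixed} value of $m\eps$, whereas in the continuum limit $m\eps\to0$. What Theorems~\ref{th-bessel}--\ref{th-whittaker} add to \cite{KDSU} is uniformity in this parameter.

The above papers on the propagator mostly estimate oscillatory integrals. We fix the lattice point instead and study the propagator as a function of the \emph{mass}. By the exact solution from \cite{SU-24}, this function satisfies a hypergeometric equation, which we compare with the Bessel and Whittaker equations.

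The comparison technique is classical \cite{Olver}, and so is gaining accuracy by correcting the argument of the approximating function \cite{Cherry}. The technique has been applied to Jacobi polynomials and related functions \cite{Elliott,Dunster-99} and to Wigner functions \cite{Hoffmann}, of which the quantum walk is an instance. For a turning point merging with a pole see T.~M.~Dunster \cite{Dunster-94}; for the Laguerre limit of Jacobi polynomials see \cite{GST}. Thus the kind of special functions in our formulae is to be expected. Our task is to get error bounds which stay uniform up to and across the light cone, where the degree of the Jacobi function is bounded or negative while a parameter is large. We prove these bounds directly.

\subsection{Organization of the paper}

The results are stated in \S\ref{sec-statements} and proved in \S\ref{sec-proofs}. Apart from standard properties of special functions \cite{DLMF}, the proofs of the three theorems use only Proposition~\ref{p-known}, quoted from \cite{SU-24}. Remarks and physical interpretations are informal, and no proof depends on them. Numbered references to \cite{SU-24} follow its arXiv version.

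\section{Statements}\label{sec-statements}

Throughout, $m,\eps>0$, $(x,t)\in\eps\mathbb Z^2$, and $\nu\in\{0,1\}$. The constants in $O(\cdot)$ are absolute unless stated otherwise.

\subsection{The model}

Among the equivalent definitions in \cite{SU-24} we choose the shortest one.

\begin{definition}[{\cite[Proposition~1]{SU-24}}]\label{def-prop}
Put $\omega_p:=\frac1\eps\arccos\frac{\cos p\eps}{\sqrt{1+m^2\eps^2}}$. The \emph{lattice propagator} is the pair
\begin{align*}
\tA_1(x,t,m,\eps)&:=\pm\frac{im\eps^2}{2\pi}\int_{-\pi/\eps}^{\pi/\eps}\frac{e^{ipx-i\omega_pt}\,dp}{\sqrt{m^2\eps^2+\sin^2p\eps}},\\
\tA_2(x,t,m,\eps)&:=\pm\frac{\eps}{2\pi}\int_{-\pi/\eps}^{\pi/\eps}\Bigl(1+\frac{\sin p\eps}{\sqrt{m^2\eps^2+\sin^2p\eps}}\Bigr)e^{ipx-i\omega_pt}\,dp.
\end{align*}
The sign in $\tA_{\nu+1}$ is minus exactly when $t<0$ and $(x+t)/\eps+\nu$ is odd.
\end{definition}

For $t\ge0$ and $(x+t)/\eps+\nu$ odd, these are the components of the wave function in Feynman's original model, up to a shift of the arguments by one step \cite[Theorem~1]{SU-24}. So our results apply to that model as well.

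\begin{proposition}[Symmetries and exact solution; {\cite[Corollary~2, Propositions~3 and~6]{SU-24}}]\label{p-known}
For $(x,t)\ne(0,0)$ we have
\begin{equation}\label{eq-sym}
\tA_{\nu+1}(x,t,m,\eps)=\Bigl(\frac{t+x}{|t|+|x|}\Bigr)^{\nu}\tA_{\nu+1}\Bigl(\frac{|x|}{\eps},\frac{|t|}{\eps},m\eps,1\Bigr).
\end{equation}
For integers $x,t\ge0$, with $\alpha:=(1-\nu+x-t)/2$ and $N:=(1+\nu+x+t)/2$, we have
\begin{equation}\label{eq-exact}
\tA_{\nu+1}(x,t,m,1)=\frac{i^{2\alpha}\,m^{t-x}}{(1+m^2)^{t/2}}\cdot\frac{\Gamma(N)}{x!\,\Gamma(1-\alpha)}\;{}_2F_1\bigl(\alpha,\alpha+\nu;1+x;-m^{-2}\bigr).
\end{equation}
\end{proposition}

\subsection{Continuum limit}

\begin{definition}\label{def-B}
For $|x|\ne|t|$ define the \emph{normalized propagator} $B_\nu$ by
\[
\tA_{\nu+1}(x,t,m,\eps)=m\eps\Bigl(-\frac{t+x}{s}\Bigr)^{\nu}B_\nu .
\]
To the point $(x,t)$ assign the Bessel function
\[
\Cn(z):=\begin{cases}
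J_\nu(z),&\text{for $|x|<|t|$ and $(x+t)/\eps+\nu$ odd};\\
-iY_\nu(z),&\text{for $|x|<|t|$ and $(x+t)/\eps+\nu$ even};\\
0,&\text{for $|x|>|t|$ and $(x+t)/\eps+\nu$ odd};\\
(-1)^\nu\frac{2i}{\pi}K_\nu(z),&\text{for $|x|>|t|$ and $(x+t)/\eps+\nu$ even}.
\end{cases}
\]
The \emph{amplitude} $\En(z)$ is $z^\nu(1+z)^{-\nu-1/2}$ for $|x|<|t|$ and $z^\nu(1+z)^{-\nu-1/2}e^{-z}$ for $|x|>|t|$. Put
\[
\kappa:=\frac{\eps^2(t^2+x^2)}{6s^4}.
\]
\end{definition}

The sum of the expressions $\frac m4\bigl(-\frac{t+x}{s}\bigr)^\nu\Cn(ms)$ for the two parities is the entry $G^F_{1,\nu+1}(x,t,m)$ of the continuum \emph{Feynman propagator}. In this notation, \cite[Theorem~2]{SU-24} reads
\begin{equation}\label{eq-old}
B_\nu=\Cn(ms)+O(\eps\Delta),\qquad\text{where }\Delta:=\frac1d+m^2(|x|+|t|)=\frac{1+m^2s^2}{d}.
\end{equation}

\begin{theorem}[Sharp continuum limit]\label{th-main}
Let $|x|\ne|t|$ and $z:=ms$. If $8\eps^2z^3\le d^2$, then
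\begin{equation}\label{eq-main1}
B_\nu=\Cn(z)+O\Bigl(\frac{\eps^2}{d^2}(1+z)^3\En(z)\Bigr).
\end{equation}
More precisely,
\begin{multline}\label{eq-main2}
B_\nu=\Bigl(1-\frac{m^2\eps^2(t^2-2x^2)}{6(t^2-x^2)}\Bigr)\Cn(z)
+\Bigl((1-\nu)\kappa-\frac{m^2\eps^2(2t^2-x^2)}{6(t^2-x^2)}\Bigr)z\,\Cn'(z)\\
+O\Bigl(\frac{\eps^4}{d^4}(1+z)^6\En(z)\Bigr).
\end{multline}
\end{theorem}

\begin{corollary}[Comparison and optimality]\label{cor-sharp}
\textup{(a)} For all $m,\eps>0$ and $|x|\ne|t|$, the error term in~\eqref{eq-old} can be replaced by $O(\min\{\eps\Delta,\eps^2\Delta^2\})$.

\textup{(b)} There is an absolute constant $c>0$ with the following property. If $|x|<|t|$, the number $z=ms$ is a zero of $\Cn$, $z\ge1/c$, and $\eps^2z^3\le c\,d^2$, then $|B_\nu-\Cn(z)|\ge c\,\eps^2z^{5/2}/d^2$.
\end{corollary}

Denote $Q:=\frac12|\tA_1|^2+\frac12|\tA_2|^2$. This is minus the expected charge at a lattice point. The next result gives a rate of convergence for a symmetric version of \cite[Corollary~1]{SU-24}.

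\begin{corollary}[Charge density]\label{cor-charge}
Fix $m>0$ and a compact set $K\subset\mathbb R^2\setminus\{|x|=|t|\}$. As $\eps\to0$, uniformly in $(x,t)\in K\cap\eps\mathbb Z^2$ we have
\[
\frac{Q(x-\eps,t)+2Q(x,t)+Q(x+\eps,t)}{16\eps^2}=|G^F_{11}(x,t,m)|^2+|G^F_{12}(x,t,m)|^2+O_{m,K}(\eps^2).
\]
\end{corollary}

\begin{physical}
At large times the main lattice effect is a phase lag of $m^3\eps^2(2t^2-x^2)/6s$. For a particle at rest, the lattice follows the continuum theory as long as $t\ll m^{-3}\eps^{-2}$. The error term in~\eqref{eq-old} is below the amplitude only for $t\ll m^{-5/3}\eps^{-2/3}$.
\end{physical}

\subsection{Uniform asymptotic formulae}

The phase lag disappears if $ms$ is replaced by the following quantity.

\begin{definition}\label{def-S}
Put $\rho:=\sqrt{|t^2-(1+m^2\eps^2)x^2|}$. The \emph{lattice action} is
\[
S:=\int_0^m\frac{\sqrt{|t^2-(1+n^2\eps^2)x^2|}}{1+n^2\eps^2}\,dn .
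\]
\end{definition}

Let $x,t\ge0$, $x\ne t$, $X:=m\eps x/s$, and $T:=m\eps t/(s\sqrt{1+m^2\eps^2})$. Differentiating in $m$ we see that
\begin{equation}\label{eq-S}
\eps S=\begin{cases}
t\arcsin T-x\arcsin X,&\text{for $x<t$ and $X\le1$};\\
\frac\pi2(t-x)+x\arcosh X-t\arcosh T,&\text{for $x<t$ and $X\ge1$};\\
x\arsinh X-t\arsinh T,&\text{for $x>t$}.
\end{cases}
\end{equation}
In the first case $S=-t\mathcal L$, where $\mathcal L$ is the Lagrangian from \cite[Theorem~3]{SU-24}. The peaks of the wave function are near $X=1$.

\begin{theorem}[Fourth-order formula]\label{th-bessel}
Let $|x|\ne|t|$, $m\eps\le1$, and $m\eps|x|\le s/2$. Then
\[
B_\nu=\sqrt{\frac{S}{m\rho}}\,\Bigl(\Cn(\lambda S)+O\Bigl(\frac{\eps^4}{d^4}(1+S)^3\En(S)\Bigr)\Bigr),
\qquad\text{where }\lambda:=\sqrt{1+2(1-\nu)\kappa}.
\]
\end{theorem}

In the next theorem, $W_{k,\mu}$ is the Whittaker function \cite[\S13.14]{DLMF}. The mass is unrestricted. The other signs of $x$ and $t$ are covered by~\eqref{eq-sym}.

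\begin{theorem}[Formula across the light cone]\label{th-whittaker}
Let $x>0$ and $0\le t\le3x$. Put $a:=(t-x)/\eps$ and $W:=W_{a/2,\nu/2}$. Define $\zeta>0$ by
\begin{equation}\label{eq-zeta}
\int_0^\zeta\sqrt{\Bigl|1-\frac{2a}{u}\Bigr|}\,du=2S .
\end{equation}
Then
\[
\tA_{\nu+1}(x,t,m,\eps)=\frac{i^{1-\nu-a}}{\Gamma\bigl(\frac{a+1+\nu}{2}\bigr)}\Bigl(\frac{t+x}{2\eps}\Bigr)^{\nu/2}\eps\sqrt{\frac m\rho}\;\Bigl|1-\frac{2a}{\zeta}\Bigr|^{1/4}\Bigl(W(\zeta)+O\Bigl(\frac{\eps}{x}R\Bigr)\Bigr),
\]
where
\[
R:=\begin{cases}|W(\zeta)|,&\text{for }\zeta\ge2a;\\ |W(\zeta)|+\ell\,|W'(\zeta)|,&\text{for }\zeta<2a,\end{cases}
\qquad
\ell:=\min\Bigl\{\zeta,\sqrt{\frac{\zeta}{2a-\zeta+a^{1/3}}}\Bigr\}.
\]
For $\rho=0$ the factor $\rho^{-1/2}|1-2a/\zeta|^{1/4}$ is defined by continuity in $m$.
\end{theorem}

Thus the error is relative outside the peaks, where $\zeta\ge2a$. Between the peaks $W$ oscillates, $\ell$ is comparable to the local wavelength, and $R$ is the local amplitude.

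\begin{corollary}[Whole lattice]\label{cor-whole}
Let $m\eps\le1$ and $(x,t)\ne(0,0)$. Then Theorem~\ref{th-bessel} or Theorem~\ref{th-whittaker} applies at the point $(|x|,|t|)$ with the error term $O(\eps/(|x|+|t|))$ times $\En(S)$ or $R$ respectively.
\end{corollary}

\begin{example}[On the light cone]
For $x=t>0$ we have $a=0$ and $\zeta=t\xi/\eps$, where $\xi:=\ln(1+m^2\eps^2)$. Since $W_{0,0}(\zeta)=\sqrt{\zeta/\pi}\,K_0(\zeta/2)$, Theorem~\ref{th-whittaker} gives
\[
\tA_1(t,t,m,\eps)=\frac{i\sqrt\xi}{\pi}\,K_0\Bigl(\frac{t\xi}{2\eps}\Bigr)\Bigl(1+O\Bigl(\frac\eps t\Bigr)\Bigr).
\]
In particular, $\tA_1(t,t,m,\eps)/\eps\sim\frac{im}{\pi}\ln\frac1\eps$ as $\eps\to0$ with $m$ and $t$ fixed.
\end{example}

\begin{remark}
The reciprocal gamma function in Theorem~\ref{th-whittaker} reflects the \emph{gamma phenomenon} found in \cite{KDSU}. The Airy behavior at the peaks is that of $W$ near its turning point $\zeta=2a$.
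\end{remark}

\subsection{Open problems}

One range of parameters is left out by Theorems~\ref{th-bessel}--\ref{th-whittaker}.

\begin{problem}
Find a formula for $|x|<|t|/3$ which is uniform in $m\eps>1$.
\end{problem}

\begin{problem}
Find an analogue of Theorem~\ref{th-main} for an electron in a smooth external field, where no exact solution is available.
\end{problem}

\section{Proofs}\label{sec-proofs}

The subsections depend on one another as follows:
\[
\boxed{\text{\S\ref{ssec-whittaker} (Theorem~\ref{th-whittaker})}}\longleftarrow
\boxed{\text{\S\ref{ssec-ode}}}\longrightarrow
\boxed{\text{\S\ref{ssec-bessel} (Theorem~\ref{th-bessel})}}\longrightarrow
\boxed{\text{\S\ref{ssec-main} (Theorem~\ref{th-main})}}
\]
All three theorems are invariant under the transformation in~\eqref{eq-sym}. So in their proofs we assume that $\eps=1$ and $x,t\ge0$. Denote
\[
\tA:=\tA_{\nu+1},\qquad a:=t-x,\qquad b:=t+x,\qquad z:=ms,\qquad \xi:=\ln(1+m^2).
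\]
Then $d=|a|$, $s^2=db$, and $\kappa=(a^{-2}+b^{-2})/12\le 1/6$ for $a\ne0$. If $a<0$ and $a+\nu$ is odd, then $1/\Gamma(1-\alpha)=0$ in~\eqref{eq-exact} and there is nothing to prove. We exclude this case. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ for $f\lesssim g\lesssim f$. The symbols $o(\cdot)$ and $\sim$ refer to a limit in $m$ with $x,t$ fixed.

\subsection{Differential equation in the mass}\label{ssec-ode}

\begin{lemma}[Equation]\label{l-ode}
We have
\begin{equation}\label{eq-ode}
\frac{\partial^2\tA}{\partial\xi^2}=\Bigl(\frac{x^2}{4}-\frac{ab}{4m^2}+\frac{(\nu-1)(1+m^2)}{4m^4}\Bigr)\tA .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq-exact}, $\tA$ satisfies a second-order Fuchsian equation in the variable $m^2$ with the exponents $(1\pm\nu)/2$ at $0$, $\pm t/2$ at $-1$, and $\pm x/2$ at $\infty$, and no other singularities. Equation~\eqref{eq-ode}, rewritten in the variable $m^2=e^\xi-1$, has the same singularities and exponents. A Fuchsian equation with three singularities is determined by these data \cite[\S15.11]{DLMF}.
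\end{proof}

\begin{lemma}[Small mass]\label{l-small}
For $a\ne0$ and $m\to0$ we have $B_\nu=\Cn(z)+\Theta\,(z/2)^\nu+o(z^\nu)$. Here $\Theta=0$ for $a+\nu$ odd, and
$\Theta=-\frac{2i}{\pi}(1-3\nu)\kappa+O(d^{-4})$ for $a+\nu$ even. In the former case, $\tA/m^{1+\nu}$ is analytic in $m^2$ at the origin.
\end{lemma}

\begin{proof}
For $a+\nu$ odd the series in~\eqref{eq-exact} terminates. This gives the analyticity. The last term gives $\tA_1\sim m$ and $\tA_2\sim-bm^2/2$, that is, $B_\nu\sim(z/2)^\nu$.

For $a+\nu$ even, $\alpha$ is a half-integer. Let $\psi$ be the digamma function and $\gamma$ be Euler's constant. By \cite[15.8.8]{DLMF}, the product
$\Gamma(\alpha+\nu)\Gamma(N)\,m^{-2\alpha}\,{}_2F_1(\alpha,\alpha+\nu;1+x;-m^{-2})/x!$ equals
\[
\begin{cases}
-2\ln m-2\gamma-\psi(\alpha)-\psi(N)+o(1),&\text{for }\nu=0;\\
1+\alpha(N-1)m^2\bigl(2\ln m+2\gamma-1+\psi(\alpha+1)+\psi(N-1)\bigr)+o(m^2),&\text{for }\nu=1.
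\end{cases}
\]
For half-integer $\alpha$ we have $i^{2\alpha}/(\Gamma(\alpha)\Gamma(1-\alpha))=i/\pi$ and $\psi(\alpha)=\psi(1-\alpha)$. Also $(1+m^2)^{-t/2}=1-\frac{ab}{4}m^2(\frac1a+\frac1b)+o(m^2)$. Thus~\eqref{eq-exact} gives
\begin{align*}
B_0&=-\frac{2i}{\pi}\Bigl(\ln\frac z2+\gamma+\frac{\Psi(d)+\Psi(b)}{2}\Bigr)+o(1),\\
B_1&=\frac{2i\,\mathrm{sgn}\,a}{\pi z}-\frac{iz}{\pi}\Bigl(\ln\frac z2+\gamma-\frac12+\frac{\Psi(d)+\Psi(b)}{2}\Bigr)+o(z),
\end{align*}
where
\[
\Psi(n):=\frac12\psi\Bigl(\frac{n+1+\nu}{2}\Bigr)+\frac12\psi\Bigl(\frac{n+1-\nu}{2}\Bigr)-\ln\frac n2=\frac{1-3\nu}{6n^2}+O(n^{-4})
\]
by Stirling's series. Without the terms containing $\Psi$, these are the expansions of $\Cn(z)$ at the origin \cite[10.8.1, 10.31.1]{DLMF}.
\end{proof}

\begin{lemma}[Large mass]\label{l-large}
For $x>0$ and $m\to\infty$ we have, with $0^0:=1$,
\[
\tA\sim\frac{i^{2\alpha}\,\Gamma(N)}{x!\,\Gamma(1-\alpha)}\,m^{-x},
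\qquad
S=\frac\pi2\max\{a,0\}+\ln\bigl((2xm)^x\,d^{\,a/2}\,b^{-b/2}\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Use~\eqref{eq-exact} and~\eqref{eq-S}. For $a=0$ we have $S=x\xi/2$ instead of~\eqref{eq-S}.
\end{proof}

We change variables by the \emph{Liouville transformation}: if $\partial_\xi^2f=Vf$ and $g:=d\tau/d\xi>0$, then
\begin{equation}\label{eq-liouville}
\partial_\tau^2(\sqrt g\,f)=\Bigl(\frac{V}{g^2}+\frac{\partial_\tau^2\sqrt g}{\sqrt g}\Bigr)\sqrt g\,f .
\end{equation}
In regions without oscillation we use the following variant of the error bounds in \cite[Ch.~6]{Olver}.

\begin{lemma}[Decaying solutions]\label{l-decay}
Let $V,\delta$ be continuous real functions on $(\eta_0,+\infty)$, where $\eta_0\ge-\infty$. Assume that $V$ is positive and nondecreasing, and $I:=\int_{\eta_0}^\infty|\delta|V^{-1/2}<\infty$. Let $y\not\equiv0$ be a real solution of $y''=Vy$ tending to $0$ at $+\infty$. Let $\tilde y''=(V+\delta)\tilde y$ and $\tilde y/y\to1$ at $+\infty$. Then
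\[
|\tilde y-y|\le(e^I-1)|y|\qquad\text{and}\qquad|\tilde y'-y'|\le2(e^I-1)|y'| .
\]
\end{lemma}

\begin{proof}
The function $y^2$ is convex and tends to $0$. Hence $y$ has no zeros, and $|yy'|$ decreases. Assume that $y>0$. Then $y$ is convex and decreasing, and
$y'(\sigma)^2=\int_\sigma^\infty2Vy|y'|\ge V(\sigma)y(\sigma)^2$. Since $y$ lies above its tangent at $\sigma$, for $\eta<\sigma$ we get
\[
G(\eta,\sigma):=y(\sigma)^2\int_\eta^\sigma y^{-2}\le\frac{y(\sigma)}{|y'(\sigma)|}\le V(\sigma)^{-1/2}.
\]
So iteration gives a solution of $h(\eta)=\int_\eta^\infty G(\eta,\sigma)\delta(\sigma)(1+h(\sigma))\,d\sigma$ such that $|h(\eta)|\le e^{I(\eta)}-1$, where $I(\eta):=\int_\eta^\infty|\delta|V^{-1/2}$. The function $u:=y(1+h)$ solves the perturbed equation. Near $+\infty$, a second solution is $u\int u^{-2}$, and it is not $O(y)$. Hence $\tilde y=u$.

Finally, $h'=-y^{-2}\int_\eta^\infty\delta(1+h)y^2$, and $y(\sigma)^2\le V(\sigma)^{-1/2}|y(\eta)y'(\eta)|$ for $\sigma>\eta$. Thus $|h'|y\le(e^I-1)|y'|$, which gives the second bound.
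\end{proof}

\subsection{Fourth-order formula (Theorem~\ref{th-bessel})}\label{ssec-bessel}

The proof has three steps. First we show that the action turns~\eqref{eq-ode} into a small perturbation of the Bessel equation. Then we integrate the perturbation from $m=0$ inside the cone, and from $m=\infty$ outside it. Upper signs refer to $a>0$ and lower ones to $a<0$. For $a>0$ we consider only $m$ as in the theorem, and for $a<0$ we consider all $m>0$.

\medskip\noindent
\textbf{Step 1: the equation.} Apply~\eqref{eq-liouville} with $\tau=S$. Here
\[
g=\frac{\rho}{2m},\qquad \partial_S=\frac{1+m^2}{\rho}\,\partial_m,\qquad \partial_S\ln\sqrt g=-\frac{(1+m^2)s^2}{2m\rho^3}.
\]
The function $v:=\sqrt{m\rho}\,B_\nu$ is a constant multiple of $\sqrt g\,\tA$. Hence $\partial_S^2v=(\mp1+\phi)v$, where
\begin{equation}\label{eq-phi}
\phi=\frac{1+m^2}{m^2\rho^2}\Bigl(\nu-1+(2+m^2)\frac{s^2}{\rho^2}-\frac54(1+m^2)\frac{s^4}{\rho^4}\Bigr).
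\end{equation}
Put
\[
L:=\max\{x,t\},\qquad D:=\frac{s^2}{L}\in[d,2d],\qquad r:=\frac{mL}{s}=\frac zD,\qquad p:=\mp\frac{x^2}{L^2},\qquad q:=\frac{s^2}{L^2}.
\]
Then
\[
m^2=qr^2,\qquad \frac{\rho^2}{s^2}=1+pr^2,\qquad m^2\rho^2=D^2r^2(1+pr^2),\qquad
S=D\int_0^r\frac{\sqrt{1+pu^2}}{1+qu^2}\,du .
\]
Consider the compact set
\[
\mathcal K:=\{(r,p,q):0\le r\le2,\ |p|\le1,\ 0\le q\le1,\ pr^2\ge-1/4\}.
\]
The assumptions of the theorem say that $qr^2\le1$ and $|p|r^2\le1/4$. Since $q+|p|\ge1$, they imply $(r,p,q)\in\mathcal K$. On $\mathcal K$, the quantities $S/z>0$ and $r^2D^2\phi$ are analytic functions of $(r^2,p,q)$ only, and
\begin{equation}\label{eq-expand}
\frac Sz=1+\frac{p-2q}{6}r^2+O(r^4),\qquad
r^2D^2\phi=\Bigl(\nu-\frac14\Bigr)\bigl(1+(q-p)r^2\bigr)+\frac{2p-q}{4}r^2+O(r^4).
\end{equation}
In particular, $S\asymp z\lesssim d$ on $\mathcal K$. Rewriting the first expansion, we get
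\begin{equation}\label{eq-expand2}
\frac Sz=1-\frac{m^2(2t^2-x^2)}{6(t^2-x^2)}+O(r^4),\qquad
\sqrt{\frac{S}{m\rho}}=1-\frac{m^2(t^2-2x^2)}{6(t^2-x^2)}+O(r^4).
\end{equation}

Put $\chi:=\phi-(\nu-\frac14)S^{-2}$. By~\eqref{eq-expand}, $D^2\chi$ is analytic in $(r^2,p,q)$ on $\mathcal K$. Its value at $r=0$ is given by
\[
\chi(0)=\frac{(\nu-1)(q-2p)}{3D^2}=\mp2(1-\nu)\kappa .
\]
Therefore, with $\chi_1:=\chi-\chi(0)$, on $\mathcal K$ we have
\begin{equation}\label{eq-pert}
\partial_S^2v=\Bigl(\mp\lambda^2+\frac{\nu-1/4}{S^2}+\chi_1\Bigr)v,\qquad |\chi_1|\lesssim\frac{r^2}{D^2}\lesssim\frac{S^2}{d^4}.
\end{equation}
Without $\chi_1$, this is the equation for $\sqrt S\,\Cn(\lambda S)$.

\medskip\noindent
\textbf{Step 2: inside the cone.} Let $a>0$. We claim that as $S\to0$,
\begin{equation}\label{eq-initial}
v/\sqrt S=\Cn(\lambda S)+\theta J_\nu(\lambda S)+o(S^\nu),\qquad\text{where }\theta=O(d^{-4}).
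\end{equation}
For $a+\nu$ odd, this holds with $\theta=0$ by Lemma~\ref{l-small}. Let $a+\nu$ be even. If $\nu=0$, then $\mathcal C_0(z)=\mathcal C_0(\lambda S)+\frac{2i}{\pi}\ln\lambda+o(1)$ and $\ln\lambda=\kappa+O(d^{-4})$. If $\nu=1$, then~\eqref{eq-expand2} gives $\sqrt{m\rho/S}\,/z=1/S-\kappa S+o(S)$, so that
\[
\sqrt{m\rho/S}\;\mathcal C_1(z)=\mathcal C_1(S)-\frac{4i\kappa}{\pi}\cdot\frac S2+o(S).
\]
In both cases the extra term cancels the main part of $\Theta$ in Lemma~\ref{l-small}. This proves~\eqref{eq-initial}.

Put $M(\sigma):=|J_\nu(\lambda\sigma)|+|Y_\nu(\lambda\sigma)|$ and
\[
G(S,\sigma):=\frac\pi2\sqrt{S\sigma}\,\bigl(Y_\nu(\lambda S)J_\nu(\lambda\sigma)-J_\nu(\lambda S)Y_\nu(\lambda\sigma)\bigr).
\]
We have $|J_\nu(\lambda\sigma)|\lesssim\En(\sigma)$. The ratio $\En/M$ is comparable to an increasing function, by the behavior of Bessel functions at $0$ and $\infty$. Hence $|G(S,\sigma)|\lesssim\sqrt{S\sigma}\,\En(S)M(\sigma)$ for $\sigma\le S$. Also $\sigma^3M^2\lesssim(1+\sigma)^2$ and $\En\lesssim M$.

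It follows that $P(S):=\int_0^SG(S,\sigma)\chi_1(\sigma)v(\sigma)\,d\sigma$ converges and is $o(S^{\nu+1/2})$. The difference $v-P$ solves~\eqref{eq-pert} without $\chi_1$. A solution of that equation which is $o(S^{\nu+1/2})$ vanishes identically. So by~\eqref{eq-initial},
\[
v=\sqrt S\,\bigl(\Cn(\lambda S)+\theta J_\nu(\lambda S)\bigr)+P .
\]
The function $F(S):=|v/\sqrt S-\Cn(\lambda S)|/\En(S)$ is thus bounded near $0$ and satisfies
\[
F(S)\lesssim d^{-4}\Bigl((1+S)^3+\int_0^S(1+\sigma)^2F(\sigma)\,d\sigma\Bigr).
\]
Since $(1+S)^3\lesssim d^4$, Gr\"onwall's inequality gives $F(S)\lesssim(1+S)^3/d^4$, as required.

\medskip\noindent
\textbf{Step 3: outside the cone.} Let $a<0$, so that $p=1$. For $r\ge1$ the bracket in~\eqref{eq-phi} is bounded, because $s\le\rho$ and $ms\le mx\le\rho$. Hence $|\phi|\lesssim D^{-2}(1+qr^2)r^{-4}$ and $S\gtrsim D$ there. Together with Step~1 this gives $|\chi|\lesssim d^{-2}$ for all $S$. So the bound on $\chi_1$ in~\eqref{eq-pert} holds for all $S$ as well. Moreover,
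\[
\int_0^\infty|\chi|\,dS\lesssim\frac1D+\frac1D\int_1^\infty\frac{dr}{r^3}\lesssim1 .
\]
By Lemma~\ref{l-large}, as $m\to\infty$,
\[
|v|e^S\to\sqrt x\,\Bigl(\frac db\Bigr)^{\nu/2}\frac{\Gamma(N)\Gamma(\alpha)}{\pi\,x!}\cdot\frac{(2x)^x}{d^{\,d/2}\,b^{\,b/2}} .
\]
The limit is $\asymp1$ by Stirling's formula, since $\alpha=(d+1-\nu)/2$, $N=(b+1+\nu)/2$, and $b+d=2x$. Apply Lemma~\ref{l-decay} with $\eta=\ln S$, $V=S^2+\nu$, $\delta=S^2\chi$, $y=K_\nu(S)$, and $\tilde y$ a constant multiple of $v/\sqrt S$. We get $|v|\lesssim\sqrt S\,K_\nu(S)$ for all $S$.

Put $w:=\sqrt S\,\Cn(\lambda S)$. By~\eqref{eq-pert} we have $(v'w-vw')'=\chi_1vw$, and $v,v',w,w'$ decay exponentially. Since $\lambda\ge1$, we get
\[
\Bigl|\Bigl(\frac vw\Bigr)'\Bigr|=\frac{1}{|w|^2}\Bigl|\int_S^\infty\chi_1vw\Bigr|\lesssim\frac{1}{d^4\,S\,K_\nu(\lambda S)^2}\int_S^\infty\sigma^3K_\nu(\sigma)^2\,d\sigma .
\]
By Lemma~\ref{l-small}, $v/w\to1$ as $S\to0$.

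For $S\le1$ the last integral is bounded, so
\[
\Bigl|\frac vw-1\Bigr|\lesssim\frac1{d^4}\int_0^S\frac{d\sigma}{\sigma K_\nu(\lambda\sigma)^2}=\frac{I_\nu(\lambda S)}{d^4K_\nu(\lambda S)},
\]
where $I_\nu$ is the modified Bessel function. This gives $|v-w|\lesssim\sqrt S\,S^\nu/d^4$, as required.

For $1\le S\lesssim d$ we have $(\lambda-1)S\lesssim1$, hence $K_\nu(\lambda S)\asymp K_\nu(S)\asymp\En(S)$. Thus $|(v/w)'|\lesssim S^2/d^4$ and $|v/w-1|\lesssim S^3/d^4$. This completes the proof of Theorem~\ref{th-bessel}.\qed

\subsection{Continuum limit (Theorem~\ref{th-main}, Corollaries~\ref{cor-sharp}--\ref{cor-charge})}\label{ssec-main}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Use the notation of \S\ref{ssec-bessel}. Since $8z^3\le d^2\le d^3$, we have $r\le z/d\le1/2$. Hence $m\le r\le1$ and $mx\le rs\le s/2$, so Theorem~\ref{th-bessel} applies.

Put $u:=(1-\nu+z^2)/d^2$. Let $c_0$ and $c_1$ be the coefficients of $\Cn(z)$ and $z\,\Cn'(z)$ in~\eqref{eq-main2}. By~\eqref{eq-expand2},
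\[
\frac{\lambda S}{z}=1+c_1+O(u^2),\qquad c_1=O(u),\qquad
\sqrt{\frac{S}{m\rho}}=c_0+O\Bigl(\frac{z^4}{d^4}\Bigr),\qquad c_0-1=O\Bigl(\frac{z^2}{d^2}\Bigr).
\]
In particular, $S$ and $\lambda S$ are comparable to $z$ and differ from $z$ by $O((z+z^3)/d^2)=O(1)$. So $\En(S)\asymp\En(z)$. For $\sigma$ between $z$ and $\lambda S$, the behavior of Bessel functions at $0$ and $\infty$ gives
\begin{gather*}
z^2|\Cn(\sigma)|\lesssim(1+z)^2\En(z),\qquad
(1-\nu+z^2)\,z|\Cn'(\sigma)|\lesssim(1+z)^3\En(z),\\
(1-\nu+z^2)\,z^2|\Cn''(\sigma)|\lesssim(1+z)^4\En(z).
\end{gather*}
By Taylor's formula,
\[
\Cn(\lambda S)=\Cn(z)+c_1z\,\Cn'(z)+O\bigl(d^{-4}(1+z)^6\En(z)\bigr).
\]
Multiplying by $\sqrt{S/m\rho}$ and using the same bounds, we get~\eqref{eq-main2}. These bounds and $(1+z)^3\lesssim d^2$ also show that~\eqref{eq-main2} implies~\eqref{eq-main1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sharp}]
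(a) For $\eps\Delta>1/3$ the assertion follows from~\eqref{eq-old}. For $\eps\Delta\le1/3$ we have $\eps^2z^3/d^2\le(\eps\Delta)^2<1/8$. So~\eqref{eq-main1} applies, and $(1+z)^3\En(z)\lesssim(1+z^2)^2$.

(b) At a large zero of $\Cn$ we have $|\Cn'(z)|\asymp z^{-1/2}$. The coefficient of $z\,\Cn'(z)$ in~\eqref{eq-main2} has absolute value at least $\eps^2t^2(z^2-2)/6s^4\ge\eps^2(z^2-2)/24d^2$. So this term is $\gtrsim\eps^2z^{5/2}/d^2$. The remainder is $O(c\,\eps^2z^{5/2}/d^2)$, and it suffices to take $c$ small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-charge}]
By~\eqref{eq-main1}, near $K$ the value $|\tA_{\nu+1}|^2/16\eps^2$ equals $(\mathrm{Re}\,G^F_{1,\nu+1})^2$ or $(\mathrm{Im}\,G^F_{1,\nu+1})^2$ up to $O_{m,K}(\eps^2)$, depending on the parity of $(x+t)/\eps$. The points $(x\pm\eps,t)$ have the parity opposite to that of $(x,t)$. It remains to use that $f(x-\eps)+f(x+\eps)=2f(x)+O(\eps^2)$ for smooth $f$.
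\end{proof}

\subsection{Across the light cone (Theorem~\ref{th-whittaker}, Corollary~\ref{cor-whole})}\label{ssec-whittaker}

Now the large parameter is $x$. Put $\beta:=a/x\in[-1,2]$ and $Z:=\zeta/x$. Then~\eqref{eq-zeta} becomes
\begin{equation}\label{eq-Z}
\int_0^Z\sqrt{\Bigl|1-\frac{2\beta}{u}\Bigr|}\,du=\int_0^\xi\sqrt{\Bigl|1-\frac{\beta(2+\beta)}{e^u-1}\Bigr|}\,du .
\end{equation}
This defines $Z(\xi,\beta)$ for all real $\xi\ge0$ and $\beta\in[-1,2]$, with $Z(\xi,0)=\xi$. The key point is that $Z$ stays regular when the zeros of the integrands hit their poles.

\begin{lemma}[Change of variable]\label{l-Z}
The function $Z$ is real-analytic on $[0,\infty)\times[-1,2]$. It satisfies $Z_\xi>0$ and
\begin{equation}\label{eq-Zode}
\Bigl(1-\frac{2\beta}{Z}\Bigr)Z_\xi^2=1-\frac{\beta(2+\beta)}{e^\xi-1}.
\end{equation}
For large $\xi$, uniformly in $\beta$, we have $Z\asymp\xi$, $Z_\xi=1+O(1/\xi)$, and $Z_{\xi\xi},Z_{\xi\xi\xi}=O(\xi^{-2})$.
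\end{lemma}

\begin{proof}
For $\beta>-1$ put $c:=2\ln(1+\beta)$. For $\beta>0$, the integrands in~\eqref{eq-Z} vanish at $u=2\beta$ and $u=c$ respectively. The integrals up to these points both equal $\pi\beta$; for the second one see~\eqref{eq-S} with $X=1$. Thus $Z(c,\beta)=2\beta$, and~\eqref{eq-Zode} holds for $\xi\ne0,c$.

\emph{Case 1: $\beta\ne0$.} Near $\xi=0$ the two sides of~\eqref{eq-Z} are $\sqrt Z$ and $\sqrt\xi$ times positive analytic functions. Near $\xi=c>0$, after subtracting $\pi\beta$, they are $\pm|Z-2\beta|^{3/2}$ and $\pm|\xi-c|^{3/2}$ times positive analytic functions. Raise the equation to the power $2$ or $2/3$ respectively and apply the implicit function theorem. At all the other points that theorem applies directly.

\emph{Case 2: $\beta$ is near $0$.} Let $H$ be the Banach algebra of bounded analytic functions in the disc $|\xi|<1$. For complex $|c|<1$ and $f\in H$ put
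\[
(T_cf)(\xi):=\int_0^1f(c+\sigma(\xi-c))\,d\sigma,\qquad
f_c(\xi):=\frac{\xi\,(e^\xi-e^c)}{(\xi-c)(e^\xi-1)} .
\]
The operators $T_c$ have norm at most $1$. By Cauchy's estimates, $T_c$ and $f_c\in H$ depend analytically on $c$. The equation
\[
f^2\cdot T_cf=f_c\cdot T_0f
\]
holds for $c=0$, $f=1$. The derivative of the difference of its sides with respect to $f$ at this point is twice the identity. So for small $c$ there is a unique solution $f$ close to $1$. It is analytic in $c$, and real for real $c$ and $\xi$.

Put $U(\xi):=\int_0^\xi f$. Then $T_cf=(U-U(c))/(\xi-c)$ and $T_0f=U/\xi$, so the equation reads
\[
\Bigl(1-\frac{U(c)}{U}\Bigr)U'^2=1-\frac{e^c-1}{e^\xi-1},\qquad\text{where } e^c-1=\beta(2+\beta).
\]
For $\beta>0$, integrate the square roots of the absolute values over $[0,c]$. This gives $\pi U(c)/2=\pi\beta$. By analyticity, $U(c)=2\beta$ for all small $\beta$. Hence $U$ satisfies~\eqref{eq-Z}, and $Z=U$ for $0\le\xi<1$. For $\xi\ge1/2$ and small $\beta$, relation~\eqref{eq-Zode} is a nonsingular differential equation, analytic in $\beta$. This gives analyticity for the remaining $\xi$.

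Finally, for large $\xi$ the sides of~\eqref{eq-Z} are $Z+O(\ln(2+Z))$ and $\xi+O(1)$. So $Z\asymp\xi$. The bounds on the derivatives follow by solving~\eqref{eq-Zode} for $Z_\xi$ and differentiating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-whittaker}]
\textbf{Step 1: the equation.} We have $(d\zeta/d\xi)^{-1/2}=\sqrt{m/\rho}\,|1-2a/\zeta|^{1/4}$. Define $\tW(\zeta)$ by
\[
\tA=C\cdot\frac{i^{1-\nu-a}\,(b/2)^{\nu/2}}{\Gamma\bigl(\frac{a+1+\nu}{2}\bigr)}\Bigl(\frac{d\zeta}{d\xi}\Bigr)^{-1/2}\tW(\zeta),
\qquad
C:=\frac{\Gamma(N)\,x^{x+1/2}\,e^{a/2}}{x!\,(b/2)^{(b+\nu)/2}} .
\]
By Stirling's formula, $C=1+O(1/x)$. So it suffices to prove that $\tW-W=O(R/x)$.

As $m\to\infty$, the left side of~\eqref{eq-zeta} equals $\pi\max\{a,0\}+\zeta-a-a\ln(2\zeta/d)+o(1)$, where the logarithmic term is absent for $a=0$. By Lemma~\ref{l-large} we get
\[
W(\zeta)\sim e^{-\zeta/2}\zeta^{a/2}\sim(xm)^{-x}(b/2)^{b/2}e^{-a/2}.
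\]
Since $d\zeta/d\xi\to x$, the same lemma shows that $\tW/W\to1$.

By~\eqref{eq-ode}, \eqref{eq-liouville}, and~\eqref{eq-Zode},
\begin{equation}\label{eq-Wpert}
\tW''=\Bigl(\frac14-\frac{a}{2\zeta}+\frac{\nu-1}{4\zeta^2}+\frac{\delta}{\zeta^2}\Bigr)\tW,
\qquad
\delta:=\frac{\nu-1}{4}\Bigl(\frac{Z^2}{4Z_\xi^2\sinh^2(\xi/2)}-1\Bigr)+Z^2\,\frac{\partial_Z^2\sqrt{Z_\xi}}{\sqrt{Z_\xi}} .
\end{equation}
For $\delta=0$ this is the Whittaker equation for $W$. By Lemma~\ref{l-Z}, $\delta$ is bounded and analytic in $(\xi,\beta)$, and it vanishes for $\xi=0$. For $\beta=0$ we have $Z=\xi$ and $\delta=O(\xi^2)$. Therefore
\begin{equation}\label{eq-delta}
|\delta|\lesssim\frac{Z(Z+|\beta|)}{1+Z^2}=\frac{\zeta(\zeta+|a|)}{x^2+\zeta^2}.
\end{equation}
Put $\eta:=\ln\zeta$, $y:=W/\sqrt\zeta$, and $\tilde y:=\tW/\sqrt\zeta$. As functions of $\eta$ they satisfy
\[
y''=Vy,\qquad\tilde y''=(V+\delta)\tilde y,\qquad\text{where }V:=\tfrac14\zeta(\zeta-2a)+\tfrac\nu4 .
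\]

\medskip\noindent
\textbf{Step 2: outside the peaks.} For $\zeta>\max\{2a,0\}$ the function $V$ is positive and increasing. Splitting the integral at $\zeta=4|a|$, we get
\[
\int|\delta|V^{-1/2}\,d\eta\lesssim\int_{\max\{2a,0\}}^\infty\frac{(\zeta+|a|)\,d\zeta}{(x^2+\zeta^2)\sqrt{\zeta(\zeta-2a)}}\lesssim\frac{|a|}{x^2}+\frac1x\lesssim\frac1x .
\]
By Lemma~\ref{l-decay},
\begin{equation}\label{eq-outer}
|\tilde y-y|\lesssim|y|/x\qquad\text{and}\qquad|\tilde y'-y'|\lesssim|y'|/x\qquad\text{for }\zeta\ge2a .
\end{equation}
This proves the theorem for $\zeta\ge2a$, and in particular for $a\le0$. From now on $a\ge1$. Put $\zeta_0:=c_0/a$, where $c_0<1/2$ is a small absolute constant chosen in Step~4.

\medskip\noindent
\textbf{Step 3: the oscillations.} Let $\zeta_0\le\zeta\le2a$. Here $\ell\asymp\sqrt{\zeta/(2a-\zeta+a^{1/3})}$. For a function $f(\zeta)$ put $\|f\|:=\ell^{-1/2}|f|+\ell^{1/2}|f'|$. We claim that for each solution $f$ of the Whittaker equation, the values of $\|f\|$ at any two points of $[\zeta_0,2a]$ are comparable.

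On $[2a-a^{1/3},2a]$ we have $\ell\asymp a^{1/3}$ and $|f''|\lesssim\ell^{-2}|f|$. So there the claim follows from Gr\"onwall's inequality.

On $[\zeta_0,2a-a^{1/3}]$ put $k:=\sqrt{(2a-\zeta)/4\zeta}\asymp1/\ell$ and $\tau:=\int k\,d\zeta$. By~\eqref{eq-liouville}, $F:=\sqrt k\,f$ satisfies $\partial_\tau^2F=(-1+\varphi)F$, where
\[
\int|\varphi|\,d\tau\lesssim\int_{\zeta_0}^{2a-a^{1/3}}\Bigl(\frac1{\zeta^2}+\frac1{(2a-\zeta)^2}\Bigr)\frac{d\zeta}{k}\lesssim1 .
\]
So $|F|^2+|\partial_\tau F|^2$ changes by a bounded factor. This sum is comparable to $\|f\|^2$, because $|k'|\lesssim k^2$ on our interval. The claim is proved.

By the claim, \eqref{eq-Wpert}, and variation of constants,
\[
\|\tW-W\|(\zeta)\lesssim\|\tW-W\|(2a)+\int_\zeta^{2a}\frac{|\delta|\,\ell}{\sigma^2}\bigl(\|W\|+\|\tW-W\|\bigr)\,d\sigma ,
\]
where the integrand is evaluated at $\sigma$. The first term on the right is $O(\|W\|/x)$ by~\eqref{eq-outer} and $\ell\le\zeta$. By~\eqref{eq-delta},
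\[
\int_{\zeta_0}^{2a}\frac{|\delta|\,\ell}{\sigma^2}\,d\sigma\lesssim\frac a{x^2}\int_0^{2a}\frac{d\sigma}{\sqrt{\sigma(2a-\sigma)}}\lesssim\frac1x .
\]
Gr\"onwall's inequality now gives $\|\tW-W\|\lesssim\|W\|/x$. Since $R=\sqrt\ell\,\|W\|$, this proves the theorem on $[\zeta_0,2a]$.

\medskip\noindent
\textbf{Step 4: small mass.} Let $\zeta\le\zeta_0$. We have $y=e^{-\zeta/2}\zeta^{\nu/2}U(\alpha+\nu,1+\nu,\zeta)$, where $U$ is Kummer's function of the second kind. Use its series \cite[13.2.7, 13.2.9]{DLMF} and the bound $|(\alpha+\nu)_j|\le a^jj!$. For half-integer $\alpha$ use also $\psi(\alpha+\nu+j)=\ln a+O(j+1)$, which follows from $\psi(\alpha)=\psi(1-\alpha)$. We find that for $a\zeta\le1/2$ the function $y$ is a nonzero constant times $e^{-\zeta/2}$ times
\[
\begin{cases}
\zeta^{\nu/2}\bigl(1+O(a\zeta)\bigr),&\text{for $a+\nu$ odd};\\
\ln(a\zeta)+O(1),&\text{for $a$ even and $\nu=0$};\\
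\zeta^{-1/2}\bigl(1+O(a\zeta|\ln a\zeta|)\bigr),&\text{for $a$ odd and $\nu=1$}.
\end{cases}
\]
Take $c_0$ so small that each $O$-term is at most half of the term before it. Then $y$ has no zeros for $\zeta\le\zeta_0$. Write $\tilde y=y(1+h)$. With primes denoting derivatives in $\eta$, we have
\begin{equation}\label{eq-h}
(y^2h')'=\delta y^2(1+h),\qquad|\delta|\lesssim a\zeta/x^2 .
\end{equation}
Put $\eta_0:=\ln\zeta_0$. On $[\eta_0-1,\eta_0]$ we have $|y''|\lesssim|y|\asymp|y(\eta_0)|$, hence $|y'(\eta_0)|\lesssim|y(\eta_0)|$. So Step~3 gives $|h(\eta_0)|+|h'(\eta_0)|\lesssim1/x$.

For $a+\nu$ even, integrate~\eqref{eq-h} twice starting from $\eta_0$:
\[
h(\eta)=h(\eta_0)-h'(\eta_0)\,y(\eta_0)^2\!\int_\eta^{\eta_0}\!y^{-2}+\int_\eta^{\eta_0}\delta(\sigma)\bigl(1+h(\sigma)\bigr)\Bigl(y(\sigma)^2\!\int_\eta^\sigma\! y^{-2}\Bigr)d\sigma .
\]
Here $y(\sigma)^2\int_{-\infty}^\sigma y^{-2}\lesssim|\ln(ae^\sigma)|$ and $\int_{-\infty}^{\eta_0}|\delta(\sigma)\ln(ae^\sigma)|\,d\sigma\lesssim x^{-2}$. By Gr\"onwall's inequality, $h=O(1/x)$.

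For $a+\nu$ odd, $h$ is analytic in $\zeta$ at the origin by Lemmas~\ref{l-small} and~\ref{l-Z}. So $h$ is bounded and $y^2h'\to0$ as $\eta\to-\infty$. Integrating~\eqref{eq-h} from $-\infty$, we get $|h'|\le C_1a\zeta x^{-2}\sup|1+h|$, where $C_1$ does not depend on $c_0$. Hence
\[
\sup|h|\le|h(\eta_0)|+C_1c_0x^{-2}\sup|1+h| .
\]
If $c_0\le1/(2C_1)$, then again $h=O(1/x)$. In both cases $\tW-W=hW=O(R/x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-whole}]
For $|t|\le3|x|$ use Theorem~\ref{th-whittaker}. Otherwise $s>2|x|$, so Theorem~\ref{th-bessel} applies. In this case $d\asymp|t|$ and $S\le m|t|\le|t|/\eps$, hence $\eps^4(1+S)^3/d^4\lesssim\eps/|t|$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ANF} P.~Arrighi, V.~Nesme, M.~Forets, The Dirac equation as a quantum walk: higher dimensions, observational convergence, J. Phys. A 47 (2014); arXiv:1307.3524.

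\bibitem{CIR} H.~A.~Carteret, M.~E.~H.~Ismail, B.~Richmond, Three routes to the exact asymptotics for the one-dimensional quantum walk, J. Phys. A 36 (2003); arXiv:quant-ph/0303105.

\bibitem{Cherry} T.~M.~Cherry, Uniform asymptotic formulae for functions with transition points, Trans. Amer. Math. Soc. 68 (1950), 224--257.

\bibitem{Dunster-94} T.~M.~Dunster, Uniform asymptotic solutions of second-order linear differential equations having a simple pole and a coalescing turning point in the complex plane, SIAM J. Math. Anal. 25 (1994), 322--353.

\bibitem{Dunster-99} T.~M.~Dunster, Asymptotic approximations for the Jacobi and ultraspherical polynomials, and related functions, Methods Appl. Anal. 6 (1999), 281--315.

\bibitem{Elliott} D.~Elliott, Uniform asymptotic expansions of the Jacobi polynomials and an associated function, Math. Comp. 25 (1971), 309--315.

\bibitem{FH} R.~P.~Feynman, A.~R.~Hibbs, Quantum mechanics and path integrals, McGraw-Hill, 1965.

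\bibitem{GST} A.~Gil, J.~Segura, N.~M.~Temme, Asymptotic expansions of Jacobi polynomials for large values of $\beta$ and of their zeros, SIGMA 14 (2018); arXiv:1804.06749.

\bibitem{Hoffmann} S.~E.~Hoffmann, Uniform analytic approximation of Wigner rotation matrices, arXiv:1710.11282.

\bibitem{KDSU} F.~Kuyanov, M.~Drmota, M.~Skopenkov, A.~Ustinov, Quantum walks and conformal mappings, arXiv:2611.30403 (2026).

\bibitem{MS} M.~Maeda, A.~Suzuki, Continuous limits of linear and nonlinear quantum walks, Rev. Math. Phys. 32 (2020).

\bibitem{DLMF} NIST Digital Library of Mathematical Functions, \url{https://dlmf.nist.gov}.

\bibitem{Olver} F.~W.~J.~Olver, Asymptotics and special functions, A~K~Peters, 1997.

\bibitem{SU-22} M.~Skopenkov, A.~Ustinov, Feynman checkers: towards algorithmic quantum theory, Russian Math. Surveys 77:3 (2022), 445--530; arXiv:2007.12879.

\bibitem{SU-24} M.~Skopenkov, A.~Ustinov, Feynman checkers: lattice quantum field theory with real time, Anal. Math. Phys. 14 (2024); arXiv:2208.14247.

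\bibitem{ST} T.~Sunada, T.~Tate, Asymptotic behavior of quantum walks on the line, J. Funct. Anal. 262 (2012); arXiv:1108.1878.

\end{thebibliography}

\end{document}
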